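\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\p}{{\mathfrak p}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Multiplicative Independence of Eigenforms]{Almost All Hilbert Eigenforms Are Multiplicatively Independent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\neq\Q$ be a totally real field. We prove that almost every Hilbert eigenform of full level over $F$ vanishes on an irreducible divisor on which no other eigenform of smaller or equal weight vanishes. Among the eigenforms of weight at most $K$, only a proportion $O(1/\log K)$ take part in any monomial identity, whatever the number of factors and the size of the exponents. Outside an exceptional set of the same size, any three eigenforms are algebraically independent.
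\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $k=12,16,18,20,22$, write $\Delta_k$ for the normalized cusp form of weight $k$ on $SL_2(\Z)$. These Hecke eigenforms satisfy
\begin{eqnarray}
\Delta_{12}\Delta_{20}&=&\Delta_{16}^2,\\
\Delta_{12}\Delta_{22}&=&\Delta_{16}\Delta_{18},\\
1728\Delta_{12}^4&=&\Delta_{16}^3-\Delta_{12}\Delta_{18}^2.
\end{eqnarray}
The last is a polynomial relation between three eigenforms. The first two are \emph{monomial identities}, by which we mean relations
\begin{equation}\label{eq-mon}
f_1^{e_1}f_2^{e_2}\cdots f_s^{e_s}=\text{constant}
\end{equation}
with $s\geq 1$, distinct normalized eigenforms $f_i$ and nonzero integers $e_i$.

The case $g=f\cdot h$ of \eqref{eq-mon} is well understood. Duke \cite{duke} and Ghate \cite{ghate} solved it for $SL_2(\Z)$, Emmons and Lanphier \cite{EL} allowed any number of factors on the right, and Johnson \cite{johnson} solved it for $\Gamma_1(N)$. Joshi and Zhang \cite{JZ} took up the problem for Hilbert modular forms of full level and weight at least $2$. They proved finiteness over all real quadratic fields and found, over $\Q(\sqrt5)$, the identities
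\begin{equation}\label{eq-five}
E_4=60E_2^2,\qquad h_8=120E_2\cdot h_6.
\end{equation}
You and Zhang \cite{YZ} proved finiteness in each degree. After work of Hao, Qin and Zhou \cite{HQZ} and of Li \cite{Li}, it was shown by Chen, Gan, Qin and Zhou \cite{CGQZ} that \eqref{eq-five} is the complete list over all totally real fields other than $\Q$.

These theorems suggest that distinct eigenforms should be multiplicatively unrelated, apart from accidents in small weight. They test this only when each side has at most one cuspidal factor. Their proofs either unfold an Eisenstein series or solve for a few Fourier coefficients, whereas \eqref{eq-mon} may contain no Eisenstein series and arbitrarily many unknown cusp forms. Even the question whether one eigenform divides another has been approached through Maeda's conjecture \cite{BJX}, as have certain quadratic relations \cite{bao}.

We treat all monomial identities at once, without any hypothesis. Fix a totally real field $F$ of degree $n\geq2$. An \emph{eigenform} will be a normalized Hecke eigenform of full level and parallel weight $k\geq2$, restricted to the principal component of the Hilbert modular variety. This restriction merely identifies a form with its twists by narrow class characters. The number of eigenforms of large even weight $k$ is of order $k^n$.

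\begin{Thm}\label{thm}
There is a set $\GG$ of cuspidal eigenforms, containing all but $O(k^n/\log k)$ of the eigenforms of each weight $k$, with the following properties.
\begin{enumerate}
\item Each $f\in\GG$ vanishes to order one along a prime divisor $Z_f$ on which no other member of $\GG$, and no other eigenform of smaller or equal weight, vanishes. In particular, the members of $\GG$ satisfy no monomial identity.
\item Any three distinct members of $\GG$ are algebraically independent over $\CC$.
\end{enumerate}
Moreover, of the $\asymp K^{n+1}$ eigenforms of weight at most $K$, only $O(K^{n+1}/\log K)$ occur in a monomial identity between eigenforms of weight at most $K$, or divide another such eigenform.
\end{Thm}

Part (1) is an analogue for eigenforms of Zsigmondy's theorem on primitive prime divisors. We know of no earlier result, over any field, giving multiplicative independence for even a positive proportion of eigenforms. In part (2) the degree of the relation is unrestricted, and for $n=2$ the number three is best possible, since any four modular forms are then algebraically dependent.

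The proof has a geometric step and an arithmetic step. Ghosh and Sarnak \cite{GS} observed, for $F=\Q$, that high in the cusp an eigenform of large weight is dominated by one Fourier term at a time. For $n\geq 2$ the regions of dominance form a polyhedral tiling, and the zeros of $f$ lie near its walls. We show that these walls cannot be shared out between two factors, so that all zeros in a large neighborhood of the cusp lie on one prime divisor $Z_f$. This is a version of Ostrowski's irreducibility criterion by Newton polytopes (see \cite{gao}), carried out with the Ronkin function from the theory of amoebas \cite{PR}. If a second eigenform $g$ vanishes on $Z_f$, then $g/f$ is holomorphic in that neighborhood and has small Fourier coefficients. As in \cite{JZ}, we then use integrality and Galois conjugation. They show that some coefficient is not too small, and this contradicts the Hecke relations at the primes above $2$.

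We remark that we do not prove that the exceptional set is finite, and that the method says nothing for $F=\Q$, where zeros are isolated. All implied constants may depend on $F$, and our proof does not make them explicit.

Sections 2 and 3 collect what we need about functions near the cusp and about eigenforms. Section 4 reduces Theorem~\ref{thm} to Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}, whose proofs occupy Sections 5, 6 and 7. Section 8 treats small weights over $\Q(\sqrt5)$, and Section 9 states what we expect in general.

\section{Preliminaries}

Let $\OO$ be the ring of integers of $F$ and $\mathfrak d$ its different. We embed $F$ in $F_\R=\R^n$ and extend the trace $\Tr$ and the norm $N$ to $F_\R$. Products and inverses are taken coordinatewise, and $\langle x,y\rangle=\Tr(xy)$. For vectors, $x\gg y$ means that all coordinates of $x-y$ are positive. We write $F_\R^+$, $\OO^+$ and $U$ for the totally positive vectors, integers and units. By the inequality of the means,
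\begin{equation}\label{eq-trace}
\Tr(\nu)>n\quad\text{for all }\nu\in\OO^+,\ \nu\neq1.
\end{equation}

\begin{Lem}\label{units}
There is a constant $\kappa$ with the following property. If $y,y_1\in F_\R^+$ and $N(y)>\kappa N(y_1)$, then $y\gg\varepsilon y_1$ for some $\varepsilon\in U$, and $y$ lies in the convex hull of $Uy_1$.
\end{Lem}
\begin{proof}
The first assertion holds because $U$ is cocompact in the group of positive vectors of norm one. By Dirichlet's theorem, for each $j$ there is a unit in $U$ whose $j$-th coordinate exceeds $1$ and whose other coordinates are less than $1$. Taking its powers, we see that the closed convex hull of $Uy_1$ is stable under translation in each positive coordinate direction. Thus $y$ is an interior point of it, and so lies in the convex hull.
\end{proof}

For $z=x+iy\in\HH^n$ and $\nu\in\OO$, put $q^\nu=e^{2\pi i\Tr(\nu z)}$. Let
\[W_Y=\{z\in\HH^n\colon N(y)>Y\},\qquad \RR=\Big\{\sum_{\mu\in\OO^+\cup\{0\}}w(\mu)q^\mu\colon w(\mu)\in\CC\Big\}.\]
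The ring $\RR$ of formal series is a domain, and its units are the series with $w(0)\neq0$. We use Koecher's principle in its local form \cite[Chapter I, \S4]{freitag}: a holomorphic function on $W_Y$ that is invariant under translation by $\mathfrak d^{-1}$ and multiplication by $U$ has its Fourier expansion in $\RR$, and tends to its constant term as $N(y)\to\infty$.

Let $T=\HH^n/\mathfrak d^{-1}$. The functions $q^\nu$, with $\nu$ in a basis of $\OO$, identify $T$ with a logarithmically convex Reinhardt domain in $(\CC^\times)^n$. Hence $T$ is a Stein manifold, and it retracts onto the compact torus lying over any $y\in F_\R^+$. The \emph{Ronkin function} $\rho_\varphi(y)$ of a holomorphic function $\varphi\neq0$ on $T$ is the mean of $\log|\varphi|$ over that torus. It has the following standard properties (compare \cite{PR}).
\begin{enumerate}
\item[(R1)] $\rho_\varphi$ is a finite convex function on $F_\R^+$, and $\rho_{\varphi\psi}=\rho_\varphi+\rho_\psi$.
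\item[(R2)] $\rho_\varphi$ is affine on a connected open set if and only if $\varphi$ has no zero over that set. Its gradient there is then $-2\pi\nu$ for some $\nu\in\OO$.
\end{enumerate}
Indeed, $\rho_\varphi$ is plurisubharmonic and independent of $x$, and its Laplacian is a positive multiple of the image of the volume measure on the divisor of $\varphi$. Over a ball free of zeros, $\varphi=q^\nu e^G$ with $G$ holomorphic and periodic.

\section{Hilbert Modular Forms}

Our conventions are those of \cite{shimura,JZ}. Modular forms have parallel weight and are taken for the group
\[\Gamma=\left\{\gamma\in\begin{pmatrix}\OO&\mathfrak d^{-1}\\ \mathfrak d&\OO\end{pmatrix}\colon\det\gamma\in U\right\}.\]
They are invariant under $\mathfrak d^{-1}$ and $U$, and have expansions $f=\sum a(\nu,f)q^\nu\in\RR$. A \emph{prime divisor} is the $\Gamma$-orbit of an irreducible component of the zero set in $\HH^n$ of a nonzero modular form. A nonzero cusp form $f$ has zeros in every $W_Y$, since otherwise Koecher's principle would apply to $1/f$.

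A normalized adelic Hecke eigenform $\mathbf f$ of full level, weight $k\geq2$ and central character $\psi$ has eigenvalues $c(\mathfrak m,\mathbf f)$. Its principal component $f$, which is what we call an eigenform, has $a(\nu,f)=c((\nu),\mathbf f)$ for $\nu\in\OO^+$. In particular $a(1,f)=1$. The average of the twists $\mathbf f\otimes\chi$ over all narrow class characters $\chi$ equals $f$ on the principal component and $0$ elsewhere. So $f$ determines $\mathbf f$ up to such a twist, and distinct eigenforms are linearly independent.

There are $O(1)$ Eisenstein eigenforms in each weight. Their constant terms are of the form $2^{-n}L(1-k,\chi)$ and are nonzero (see \cite[\S2.3]{CGQZ}). For cuspidal $\mathbf f$, the $c(\mathfrak m,\mathbf f)$ are integers of a number field, and every Galois conjugate $f^\sigma$ is a cuspidal eigenform of the same weight \cite[\S2]{shimura}. The function $\lambda(\mathfrak m,\mathbf f)=c(\mathfrak m,\mathbf f)N(\mathfrak m)^{(1-k)/2}$ is multiplicative, and
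\begin{equation}\label{eq-hecke}
\lambda(\p^j,\mathbf f)=\sum_{i=0}^j\alpha_\p^i\beta_\p^{j-i},\qquad\alpha_\p\beta_\p=\psi(\p),\qquad|\alpha_\p|=|\beta_\p|=1.
\end{equation}
The last equality is the Ramanujan conjecture, proved by Blasius \cite{blasius}. We write $\lambda(\nu,f)=\lambda((\nu),\mathbf f)$, and note the crude bound $|\lambda(\nu,f)|\leq N(\nu)$.

The first lemma is a weak form of the effective equidistribution theorems of \cite{MS,LLW}.

\begin{Lem}\label{rare}
Fix $\nu\in\OO^+$. The number of cuspidal eigenforms of weight $k$ with $|\lambda(\nu,f)|<1/k$ is $O_\nu(k^n/\log k)$.
\end{Lem}
\begin{proof}
Fix $\psi$ and let $k\geq 3$. The trace formula for Hecke operators \cite{saito} gives
\[\sum_{\mathbf f}\lambda(\mathfrak m,\mathbf f)=O\big(k^nN(\mathfrak m)^{-1/2}+N(\mathfrak m)^b\big),\]
where the sum is over the cusp forms of weight $k$ and character $\psi$, and $b$ depends only on $F$. Here the first term bounds the central contribution. The weight enters the elliptic contribution only through factors $\sin((k-1)\theta)/\sin\theta$, which are bounded independently of $k$.

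Fix $\p$ and write $\alpha_\p/\beta_\p=e^{i\phi_{\mathbf f}}$. For $m\geq1$, \eqref{eq-hecke} gives
\[2\cos m\phi_{\mathbf f}=\psi(\p)^{-m}\lambda(\p^{2m},\mathbf f)-\psi(\p)^{1-m}\lambda(\p^{2m-2},\mathbf f).\]
Hence $\sum_{m=0}^M|\sum_{\mathbf f}\cos m\phi_{\mathbf f}|=O(k^n)$ for $M=\lfloor c\log k\rfloor$ with $c>0$ small. Summing a translate of the Fej\'er kernel of order $M$ over the points $\pm\phi_{\mathbf f}$, we find that only $O(k^n/M)$ of the numbers $e^{i\phi_{\mathbf f}}$ lie within $1/M$ of any given point of the circle. Now $|\lambda(\p^j,\mathbf f)|=\prod_\zeta|e^{i\phi_{\mathbf f}}-\zeta|$, where $\zeta^{j+1}=1$ and $\zeta\neq1$. So $|\lambda(\p^j,\mathbf f)|\geq M^{-j}$ with $O(k^n/M)$ exceptions. Apply this to the prime powers exactly dividing $\nu$.
\end{proof}

The second lemma is a variant of the Faltings--Serre argument, and we claim no originality for it.

\begin{Lem}\label{finite}
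There is a finite set $S\subset\OO^+$ such that two cuspidal eigenforms $f,g$, of any weights, are equal as soon as $a(\nu,f)=a(\nu,g)$ for all $\nu\in S$.
\end{Lem}
\begin{proof}
Fix a prime $p$ and an embedding $\overline\Q\subset\overline\Q_p$. Let $G$ be the Galois group of the maximal extension of $F$ unramified outside $p\infty$. There is an irreducible representation $\varrho_{\mathbf f}\colon G\to GL_2(\overline\Q_p)$ with $\operatorname{tr}\varrho_{\mathbf f}(\mathrm{Frob}_\p)=c(\p,\mathbf f)$ for $\p\nmid p$ \cite{taylor}.

Only finitely many semisimple residual representations $\bar\varrho$ arise as $\mathbf f$ and $k$ vary. This is the argument of Ash and Stevens \cite{AS}. On a fixed Hilbert modular variety $X$ of neat principal level divisible by $p$, the local system of weight $k$ is constant modulo $p$. So the reduced eigenvalues of $\mathbf f$ away from the level occur in the finite-dimensional space $H^*(X,\overline{\mathbb F}_p)$.

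After enlarging the coefficient field and conjugating, each $\varrho_{\mathbf f}$ is a lift of one of these $\bar\varrho$. It is therefore a specialization of the universal lift, which is defined over a complete noetherian local ring $A_{\bar\varrho}$ \cite{mazur}. For a prime element $\pi\in\OO^+$ not dividing $p$, let $t_\pi$ be the universal trace of $\mathrm{Frob}_{(\pi)}$. In each of the finitely many noetherian rings $A_{\bar\varrho}\mathbin{\widehat\otimes}A_{\bar\varrho'}$, the ideal generated by all the $t_\pi\otimes1-1\otimes t_\pi$ is generated by finitely many of them. Let $S$ consist of the $\pi$ so used.

If $f$ and $g$ agree on $S$, then they agree at all such $\pi$. The representations $\bigoplus_\chi\varrho_{\mathbf f}\otimes\chi$ and $\bigoplus_\chi\varrho_{\mathbf g}\otimes\chi$, with $\chi$ running over the narrow class characters, then have equal traces at all Frobenius elements. Hence $\varrho_{\mathbf g}\simeq\varrho_{\mathbf f}\otimes\chi$ for some $\chi$. Strong multiplicity one gives $\mathbf g=\mathbf f\otimes\chi$, so $g=f$.
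\end{proof}

\section{Quotient of Two Eigenforms}

We begin with divisibility in the formal ring $\RR$.

\begin{Lem}\label{quotient}
Let $f$ be a cuspidal eigenform of weight $k$, and let $g$ be a modular form with $g=fw$ and $w\in\RR$.
\begin{enumerate}
\item The function $g/f$ is holomorphic on $W_Y$ for some $Y$.
\item If $g$ is an eigenform, then $g$ is cuspidal, $w(0)=1$, $f\RR=g\RR$, and all $w(\mu)$ are algebraic integers.
\item If $g$ is an eigenform of weight at most $k$, then $|w(\mu)|\leq e^{c(\mu)k}$, where $c(\mu)$ depends only on $\mu$ and $F$.
\end{enumerate}
\end{Lem}
\begin{proof}
Extend $w(\mu)$ by zero to $\OO$. The coefficient of $q^{\mu+1}$ gives
\[w(\mu)=a(\mu+1,g)-\sum_{\nu\in\OO^+,\ \nu\neq1}a(\nu,f)w(\mu+1-\nu).\]
By \eqref{eq-trace} this is a recursion on the trace. It gives $w(0)=a(1,g)$, and expresses $w(\mu)$ as a universal polynomial over $\Z$ in the coefficients of $f$ and $g$. Since also $a(0,g)=0$, we obtain (2) and (3).

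Choose $t$ so large that $\sum_{\nu\neq1}|a(\nu,f)|e^{-2\pi t\Tr(\nu-1)}\leq\frac12$. Summing the recursion over $\Tr(\mu)\leq X$ and letting $X\to\infty$, we get
\[\sum_\mu|w(\mu)|e^{-2\pi t\Tr(\mu)}\leq2\sum_\nu|a(\nu,g)|e^{-2\pi t\Tr(\nu-1)}<\infty.\]
So $g/f$ is holomorphic where all $y_j>t$. It is $U$-invariant, so (1) follows from Lemma~\ref{units}.
\end{proof}

Let $r\geq2$ be an integer. We call a cuspidal eigenform $f$ of weight $k$ \emph{$r$-regular} if $k\geq r$ and
\[|\lambda(\nu,f)|\geq e^{-k/r}\quad\text{for all }\nu\in\OO^+\text{ with }N(\nu)\leq r.\]
We call $f$ \emph{$r$-good} if it is $r$-regular and a proportion at least $1-1/r$ of its Galois conjugates are $r$-regular. Theorem~\ref{thm} rests on the following three statements.

\begin{Thm}\label{thm1}
Let $\delta>0$. If $r$ is large enough and $f$ is $r$-regular of weight $k$, then the divisor of $f$ coincides on $W_{\delta k^n}$ with a single prime divisor $Z_f$, taken with multiplicity one.
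\end{Thm}

Since $f$ has zeros in every $W_Y$, the divisor $Z_f$ meets every $W_Y$ and does not depend on $\delta$. By Koecher's principle and Lemma~\ref{quotient}(1), every modular form $g$ satisfies
\begin{equation}\label{eq-crit}
g\text{ vanishes on }Z_f\iff g\in f\RR.
\end{equation}

\begin{Thm}\label{thm2}
If $r$ is large enough and $f$ is $r$-good of weight $k$, then $f$ is the only eigenform of weight at most $k$ in $f\RR$.
\end{Thm}

\begin{Thm}\label{thm3}
If $r$ is large enough, then any three distinct $r$-good eigenforms are algebraically independent.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix a large $r$ and let $\GG$ be the set of $r$-good eigenforms. There are finitely many ideals of norm at most $r$. So by Lemma~\ref{rare}, only $O(k^n/\log k)$ cuspidal eigenforms of weight $k$ fail to be $r$-regular. At most $r$ times as many lie in Galois orbits where the proportion of such forms exceeds $1/r$. Hence $\GG$ has the stated size.

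Call two cuspidal eigenforms equivalent if they generate the same ideal of $\RR$. By \eqref{eq-crit} and Lemma~\ref{quotient}(2), the eigenforms that vanish on $Z_f$, for $f\in\GG$, are exactly those equivalent to $f$. By Theorem~\ref{thm2}, all of them other than $f$ have larger weight than $f$. In particular, each class contains at most one member of $\GG$. Taking the order of \eqref{eq-mon} along $Z_{f_1}$ completes the proof of (1), and (2) is Theorem~\ref{thm3}.

Now consider only eigenforms of weight at most $K$. If $f\in\GG$ occurs in a monomial identity or divides another eigenform, then a second eigenform vanishes on $Z_f$. That form is equivalent to $f$ and lies outside $\GG$. So the number of such $f$ is at most the number of eigenforms outside $\GG$, which is $O(K^{n+1}/\log K)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

For $\nu\in\OO^+$ and $y\in F_\R^+$, put
\[\ell_\nu(y)=\log N(\nu)-\langle\nu,y\rangle,\qquad\tau(y)=\max_{\nu\in\OO^+}\ell_\nu(y).\]
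The function $\tau$ is convex and $U$-invariant, and is locally the maximum of finitely many $\ell_\nu$. The \emph{cells} $D_\nu=\{y\colon\ell_\nu(y)=\tau(y)\}$ form a locally finite polyhedral decomposition of $F_\R^+$. Let $\Sigma(y)=\{\nu\colon y\in D_\nu\}$.

The function $x\mapsto\log N(x)-\langle x,y\rangle$ is strictly concave and has its maximum at $x=y^{-1}$. This has two consequences.
\begin{enumerate}
\item[(C1)] For every $\nu\in\OO^+$, the point $\nu^{-1}$ is interior to $D_\nu$.
\item[(C2)] The only points of $\OO$ in the convex hull of $\Sigma(y)$ are its vertices.
\end{enumerate}

\subsection{The function $\tau$ is indecomposable}

\begin{Prop}\label{indec}
Let $\tau=A+B$ with $A$ and $B$ convex, so that both are affine on each cell. Assume that their gradients on the cells lie in $\OO$, and that $A(\varepsilon y)-A(y)$ is affine for every $\varepsilon\in U$. Then $A$ or $B$ is affine on $F_\R^+$.
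\end{Prop}
\begin{proof}
The hypotheses are symmetric in $A$ and $B$. For a nonempty open convex set $V$ with compact closure in $F_\R^+$, let $C(V,t_0)=\bigcup_{0<t<t_0}tV$.

\emph{Step 1: a truncated cone without parallelograms.} Let $y\in tV$ with $t$ small, and put $u=(\nu-y^{-1})y$. Then
\begin{equation}\label{eq-taylor}
\ell_\nu(y)+\log N(y)+n=\sum_j\big(\log(1+u_j)-u_j\big).
\end{equation}
Some $\nu\in\OO^+$ lies within a bounded distance of $y^{-1}$, and for it the right side is $O(t^2)$. So $u=O(t)$ for every $\nu\in\Sigma(y)$, that is,
\begin{equation}\label{eq-near}
|\nu-y^{-1}|\leq c_V\quad\text{for }\nu\in\Sigma(y).
\end{equation}

Choose $y_0\in F_\R^+$ outside the countably many quadrics $\Tr(\xi y^2)=0$, $\xi\in F^\times$. Suppose that $\Sigma(y)$ contains $\nu,\nu+a,\nu+b,\nu+a+b$ with $a,b\neq0$. By \eqref{eq-near} there are finitely many possibilities for $a$ and $b$. The alternating sum of \eqref{eq-taylor} over these four points gives $\Tr(aby^2)=O(t^3)$. Since $ab\neq0$, this is impossible if $t$ is small and $y/t$ is close to $y_0$. We may therefore fix a ball $V$ about $y_0$ and a set $C=C(V,t_0)$ on which \eqref{eq-near} holds and no $\Sigma(y)$ contains a parallelogram.

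Let $C'=C(V',t_0')$, where $V'$ is a smaller ball about $y_0$ and $t_0'$ is small enough. If $D_\nu$ meets $C'$, then $\{y\colon|\nu-y^{-1}|\leq c_V\}$ is a compact subset of $C$ that contains $D_\nu\cap C$. As $D_\nu$ is connected, it is a compact polytope contained in $C$.

\emph{Step 2: one of $A,B$ is affine on $C'$.} Let $-\alpha(\nu)$ be the gradient of $A$ on $D_\nu$. If $D_\nu$ and $D_{\nu'}$ share a facet, then the continuity and convexity of $A$ and $B$ give
\[\alpha(\nu')-\alpha(\nu)=s(\nu,\nu')(\nu'-\nu),\qquad0\leq s(\nu,\nu')\leq1.\]
By (C2) the vector $\nu'-\nu$ is primitive in $\OO$, so $s(\nu,\nu')\in\{0,1\}$.

Let $D_\nu$ meet $C'$, and let $y$ lie in the relative interior of a face of $D_\nu$ of codimension two. The convex hull of $\Sigma(y)$ is a lattice polygon whose only lattice points are its vertices. It has at most four vertices, since among five there would be two whose midpoint is a lattice point. If it had four, then by Pick's theorem any three would span triangles of equal area, and it would be a parallelogram. So $\Sigma(y)$ is a triangle $\{\nu,\nu',\nu''\}$, and the three cells share facets in pairs. From
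\[s(\nu,\nu')(\nu'-\nu)+s(\nu',\nu'')(\nu''-\nu')+s(\nu'',\nu)(\nu-\nu'')=0\]
we see that the three values of $s$ are equal.

Because $n\geq2$, any two facets of $D_\nu$ are joined by a chain of facets meeting in codimension two. So $s$ is constant on the facets of $D_\nu$. As $C'$ is connected, $s$ takes a single value on all facets that meet $C'$. Interchanging $A$ and $B$ if necessary, we may assume that this value is $1$. Then $B$ is affine on $C'$.

\emph{Step 3: $B$ is affine everywhere.} Subtracting an affine function with gradient in $\OO$, we may assume that $B=0$ on $C'$. Then $B\geq0$ by convexity. For $\varepsilon\in U$, the function $B$ agrees on $\varepsilon C'$ with an affine function, which is nonnegative on $\varepsilon C'$ and at most $B=0$ on $C'$. Letting $y\to0$ in both sets shows that its constant term is zero. So $B$ is linear on each $\varepsilon C'$.

By Lemma~\ref{units}, the convex hull of $UC'$ is $F_\R^+$. It follows that the convex functions $B(ty)/t$, $0<t\leq1$, are bounded at each point, hence uniformly Lipschitz on compact sets. Fix $\varepsilon\in U$, and let $V''$ be the convex hull of $V'\cup\varepsilon V'$. The gradients of $B$ on $C(V'',1)$ are bounded and lie in $\OO$. So $B$ is there the maximum of finitely many supporting affine functions. Their constant terms are at most $0$, and those with a negative constant term are negative near the origin. Hence, for small $t$, the function $B$ is on $C(V'',t)$ a maximum of linear forms $\langle\mu,y\rangle$ with $\mu\in\OO$.

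Suppose that $B$ is not linear on $C(V'',t)$. Then it fails to be differentiable along an open piece of a hyperplane $\langle\mu-\mu',y\rangle=0$. This piece contains a point $y\in F$, and $B$ is not differentiable at $y/m$ for any integer $m\geq1$. But $my^{-1}\in\OO^+$ for a suitable $m$, and then $y/m$ is interior to a cell by (C1). This is a contradiction.

Thus $B$ is linear on $C(V'',t)$, hence zero there, and so $B=0$ on $\varepsilon C'$. This holds for every $\varepsilon$, and convexity gives $B=0$ on $F_\R^+$.
\end{proof}

\subsection{The divisor of $f$ near the cusp}

Take any sequence of $r$-regular forms $f$ with $r\to\infty$. It suffices to prove the conclusion of Theorem~\ref{thm1} along a subsequence. We omit the index of the sequence.

We rescale, and say that $z$ lies \emph{above} $y$ if $\operatorname{Im}z=ky/4\pi$. Put $\tilde\rho_\varphi(y)=\frac2k\rho_\varphi(ky/4\pi)$, so that the gradients in (R2) now lie in $\OO$. For $z$ above $y$,
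\begin{equation}\label{eq-term}
|a(\nu,f)q^\nu|=|\lambda(\nu,f)|N(\nu)^{-1/2}e^{k\ell_\nu(y)/2}.
\end{equation}
Regularity gives $|\lambda(\nu,f)|=e^{o(k)}$ for each fixed $\nu$. Also $|\lambda(\nu,f)|\leq N(\nu)$ for all $\nu$, and $\sum_\nu N(\nu)^{1/2}e^{\ell_\nu(y)}$ converges locally uniformly. Therefore
\begin{equation}\label{eq-dom}
f(z)=a(\nu,f)q^\nu(1+o(1))
\end{equation}
uniformly above compact subsets of the interior of $D_\nu$. So the convex functions $\tilde\rho_f$ converge to $\tau$ on a dense set, hence locally uniformly.

Fix an open convex set $\Omega$ with compact closure in $F_\R^+$ on which $\tau$ is not affine. By (R2), $f$ eventually has a zero above $\Omega$. Let $Z$ be a prime divisor of $f$ through this zero. By \eqref{eq-dom}, the image of $Z$ in $T$ misses the torus above $y=1$. Its line bundle thus has trivial Chern class. Since $T$ is Stein, $Z$ is the divisor of a holomorphic function $P$ on $T$. Write $f=PQ$, with $Q$ holomorphic on $T$.

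After multiplying $P$ by a monomial $cq^\mu$, we may assume that $\tilde\rho_P=0$ near $y=1$. By convexity, $\tilde\rho_P\geq0$ and $\tilde\rho_Q\geq\ell_1-o(1)$ everywhere. Their sum is $\tilde\rho_f$, so both are locally uniformly bounded. Along a subsequence they converge locally uniformly to convex functions $A$ and $B$ with $A+B=\tau$.

On any closed ball interior to a cell, $\tilde\rho_P$ and $\tilde\rho_Q$ are eventually affine with gradients in $\OO$. As $\OO$ is discrete, these gradients are eventually equal to those of $A$ and $B$. For $\varepsilon\in U$, the function $P(\varepsilon z)/P(z)$ has no zeros or poles. So $\tilde\rho_P(\varepsilon y)-\tilde\rho_P(y)$ is affine, and so is its limit $A(\varepsilon y)-A(y)$. By Proposition~\ref{indec}, $A$ or $B$ is affine.

Suppose that $A$ is affine. Choose finitely many points interior to cells whose convex hull contains $\Omega$. The convex function $\tilde\rho_P$ eventually has the same gradient at all of them, and is then affine on their convex hull. By (R2), $P$ has no zero above $\Omega$, contrary to the choice of $Z$.

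So $B$ is affine. The same argument shows that $Q$ eventually has no zero above any given compact set. The zero set of $Q$ is $U$-invariant, so $Q$ eventually has no zero above the shell $\delta'<N(y)<2\delta'$, where $\delta'=(4\pi)^n\delta$. Then $\tilde\rho_Q$ is affine on this shell, and by convexity on its convex hull $N(y)>\delta'$. By (R2), $Q$ has no zero in $W_{\delta k^n}$. This proves Theorem~\ref{thm1}, with $Z_f=Z$.

\section{Proof of Theorem \ref{thm2}}

Suppose that the theorem fails. Then there is a sequence of pairs of eigenforms $f\neq g$ with $g=fw$ and $w\in\RR$, where $f$ is $r$-good of weight $k$, the weight of $g$ is $l\leq k$, and $r\to\infty$. We pass to subsequences freely. By Lemma~\ref{quotient}, $g$ is cuspidal and $w(0)=1$, so
\begin{equation}\label{eq-diff}
a(\nu,g)-a(\nu,f)=\sum_{0\ll\mu\ll\nu}w(\mu)a(\nu-\mu,f).
\end{equation}

\subsection{The size of the coefficients of $w$}

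By Lemma~\ref{finite}, the left side of \eqref{eq-diff} is nonzero for some $\nu\in S$. So we may assume that $w(\mu_0)\neq0$ for a fixed $\mu_0\in\OO^+$.

Let $\sigma$ run over the Galois group of a normal number field containing the coefficients of $f$ and $g$. Since $w(\mu_0)$ is a nonzero algebraic integer, the average of $\log|w(\mu_0)^\sigma|$ is nonnegative. Each term is at most $c(\mu_0)k$, by Lemma~\ref{quotient}(3) applied to $g^\sigma=f^\sigma w^\sigma$. The proportion of $\sigma$ for which $f^\sigma$ is not $r$-regular is at most $1/r$. Hence there is a $\sigma$ such that $f^\sigma$ is $r$-regular and $\log|w(\mu_0)^\sigma|\geq-c(\mu_0)k/(r-1)$. We replace $f,g,w$ by these conjugates. Then $f$ is $r$-regular and
\begin{equation}\label{eq-lower}
|w(\mu_0)|\geq e^{-o(k)}.
\end{equation}

By Theorem~\ref{thm1} and \eqref{eq-crit}, for every $\delta>0$ the function $g/f$ is eventually holomorphic on $W_{\delta k^n}$, with Fourier series $w$. Fix an integer $m\geq1$ and consider the torus above $y=m^{-1}$. On it, $|f|\geq e^{k\tau(y)/2-o(k)}$ by (C1) and \eqref{eq-dom}. Since $l\leq k$, we have $|a(\nu,g)q^\nu|\leq N(\nu)^{1/2}e^{k\ell_\nu(y)/2}$ there, so $|g|\leq e^{k\tau(y)/2+O(1)}$. Integrating $q^{-\mu}g/f$ over this torus gives
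\[|w(\mu)|\leq\exp\Big(\frac{k\Tr(\mu)}{2m}+o(k)\Big).\]
Here $m$ is arbitrary. After a diagonal choice of subsequence, the limit
\[\eta(\mu)=\lim\frac2k\log|w(\mu)|\in[-\infty,0]\]
therefore exists for every $\mu\in\OO^+$. By \eqref{eq-lower}, the set $M=\{\mu\in\OO^+\colon\eta(\mu)=0\}$ is not empty.

\subsection{Comparison with the Hecke relations}

The function $\min_{\mu\in M}\langle\mu,y\rangle$ is locally a minimum of finitely many linear forms. So the minimizer is unique for $y$ in some open cone. Choose $\xi\in\OO^+$ with $\xi^{-1}$ in this cone, and let $\mu_1$ be the minimizer at $\xi^{-1}$. For $j\geq0$, put
\[\nu_j=2^j\xi,\qquad d_j=\frac{a(\nu_j,g)-a(\nu_j,f)}{N(\nu_j)^{(k-1)/2}}.\]
By \eqref{eq-diff}, $d_j$ is a sum of terms indexed by the finitely many $\mu$ with $0\ll\mu\ll\nu_j$. By regularity, $\frac2k$ times the logarithm of the absolute value of the term $\mu$ tends to
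\[e_j(\mu)=\eta(\mu)+\log N(1-\mu/\nu_j)\leq\eta(\mu)-2^{-j}\langle\mu,\xi^{-1}\rangle<0.\]

We first bound $d_j$ from above. There is a $c>0$ such that eventually $|d_j|\leq e^{-ck/2}$ for $0\leq j<2^{n+1}$. By \eqref{eq-hecke}, each prime above $2$ contributes to $\lambda(\nu_j,f)$ a factor that is a matrix coefficient of the $j$-th power of a $2\times2$ matrix with eigenvalues of absolute value $1$. The same holds for $g$, and
\[d_j=N(\nu_j)^{(l-k)/2}\lambda(\nu_j,g)-\lambda(\nu_j,f).\]
Taking tensor products of these matrices and using $l\leq k$, we see that $(d_j)$ satisfies a monic linear recurrence of order at most $2^{n+1}$ whose characteristic roots have absolute value at most $1$. The coefficients of this recurrence are bounded in terms of $n$. Therefore
\begin{equation}\label{eq-upper}
\limsup\frac2k\log|d_j|\leq-c\quad\text{for every }j\geq0.
\end{equation}

We next show that for large $j$ one term dominates $d_j$. Put $b=\langle\mu_1,\xi^{-1}\rangle$, so that $e_j(\mu_1)=-2^{-j}b+O(4^{-j})$. Choose $b'>b$ such that $\langle\mu,\xi^{-1}\rangle>b'$ for all $\mu\in M$ other than $\mu_1$. Any $\mu$ with $\langle\mu,\xi^{-1}\rangle>b'$ has $e_j(\mu)<-2^{-j}b'$. The remaining $\mu\neq\mu_1$ form a fixed finite set outside $M$, and have $e_j(\mu)\leq\eta(\mu)<0$. So for large $j$, the number $e_j(\mu_1)$ exceeds all other $e_j(\mu)$, and
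\[\lim\frac2k\log|d_j|=e_j(\mu_1).\]
The right side tends to $0$ as $j\to\infty$. This contradicts \eqref{eq-upper} and proves Theorem~\ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

Let $f,g,h$ be distinct $r$-good eigenforms of weights $k,l,m$, and suppose that they are algebraically dependent. By Theorems~\ref{thm1} and \ref{thm2}, their divisors on some $W=W_Y$ are three distinct prime divisors $Z_f,Z_g,Z_h$.

\subsection{Reduction to a relation with three terms}

The $\Gamma$-invariant functions $g^k/f^l$ and $h^k/f^m$ are nonconstant. They are algebraically dependent, because $f$ is transcendental over the field of $\Gamma$-invariant functions. So they generate the function field of a compact Riemann surface. A holomorphic differential on that surface pulls back to a $\Gamma$-invariant holomorphic $1$-form on $\HH^n$. Its coefficients are modular forms of weights $(0,\dots,2,\dots,0)$, and these vanish \cite[Chapter I, \S4]{freitag}. The surface thus has genus zero, and the field is $\CC(t)$ for a $\Gamma$-invariant meromorphic function $t$.

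For $x\in\mathbb P^1(\CC)$, let $H_x$ be the divisor $t=x$. Distinct $H_x$ have no common component. We claim that every $H_x$ meets $W$. Otherwise we may assume, after a M\"obius transformation, that $t$ is holomorphic on $W$. By Koecher's principle $t$, and with it $g^k/f^l$, then has a limit in $\mathbb P^1(\CC)$ as $N(y)\to\infty$. But $g^k/f^l$ has both zeros and poles in every $W_{Y'}$, which proves the claim.

On $W$, the divisor of $g^k/f^l$ is $kZ_g-lZ_f$. So, as a rational function of $t$, it has exactly one zero $x_g$ and one pole $x_f$. Likewise $h^k/f^m$ has exactly one zero $x_h\neq x_g$, and the same pole $x_f$. Take $x_f=\infty$, and write
\[H_{x_f}=aZ_f,\qquad H_{x_g}=bZ_g,\qquad H_{x_h}=cZ_h\quad\text{on }W.\]
Then $g^k/f^l$ is a constant multiple of $(t-x_g)^d$, where $db=k$ and $da=l$. Hence $t-x_g$ is a constant multiple of $g^b/f^a$. Similarly $t-x_h$ is a constant multiple of $h^c/f^a$. Subtracting, we find that $f^a,g^b,h^c$ have equal weights and satisfy a linear relation with three nonzero coefficients.

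By \eqref{eq-trace}, the terms of least trace in these three forms are $q^a,q^b,q^c$. So the least of $a,b,c$ occurs twice, and after renaming the forms we have $a=b\leq c$ and $k=l$. Then $h^c$ is a product of $a$ pairwise nonproportional linear combinations of $f$ and $g$. Each of them is a nonzero cusp form, so it has zeros in $W$ and must vanish on $Z_h$. If $a\geq2$, it follows that $f$ vanishes on $Z_h$, which is false. Thus $a=1$. Linear independence excludes $c=1$, and the coefficient of $q^1$ now gives
\begin{equation}\label{eq-power}
f-g=\gamma h^c,\qquad\gamma\neq0,\quad c\geq2,\quad k=cm.
\end{equation}

\subsection{The remaining relation}

The series $h^c$ has no term of trace less than $cn$. So Lemma~\ref{finite} bounds $c$ in terms of $F$. It suffices to exclude \eqref{eq-power} for fixed $c$ and $m\to\infty$.

If $\nu=\nu_1+\dots+\nu_c$ in $\OO^+$, strict concavity gives $\prod N(\nu_i)\leq N(\nu/c)^c$, with equality only when all $\nu_i=\nu/c$. For fixed $\nu$ we therefore have
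\[a(\nu,h^c)=N(\nu/c)^{c(m-1)/2}\big(\lambda(\nu/c,h)^c+o(1)\big),\]
where $\lambda(\nu/c,h)=0$ if $\nu/c\notin\OO$. Put $D(\nu)=\lambda(\nu,f)-\lambda(\nu,g)$. Since $a(c,h^c)=1$, we get $D(c)\neq0$ and
\[D(\nu)/D(c)=N(\nu/c)^{(1-c)/2}\lambda(\nu/c,h)^c+o(1).\]
Fix a prime element $\pi\in\OO^+$ of large norm, prime to $c$. Multiplicativity gives $D(c\pi^j)=D(c)\lambda(\pi^j,f)+\lambda(c,g)D(\pi^j)$. As $\pi^j/c\notin\OO$, we conclude for $j=1,2$ that
\[|\lambda(\pi^j,f)|=N(\pi)^{j(1-c)/2}|\lambda(\pi^j,h)|^c+o(1)\leq3^cN(\pi)^{-1/2}+o(1)<\tfrac12.\]
But $\lambda(\pi,f)^2-\lambda(\pi^2,f)=1$ by \eqref{eq-hecke}. This contradiction proves Theorem~\ref{thm3}, and with it Theorem~\ref{thm}.

\section{Monomial Identities for $\Q(\sqrt5)$}

Let $F=\Q(\sqrt5)$. By \cite[\S7]{JZ}, there are nine eigenforms of weight at most $10$: the Eisenstein series $E_2,E_4,\dots,E_{10}$ and the cusp forms $h_6,h_8,h_{10},h_{10}'$. The identity for $h_8$ in \eqref{eq-five} gives $h_6\RR=h_8\RR$, so Theorem~\ref{thm2} does not extend to every cuspidal eigenform. In these weights the divisor at the cusp can be examined by hand.

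\begin{Prop}
Every monomial identity between these nine eigenforms is a consequence of \eqref{eq-five}.
\end{Prop}
\begin{proof}
Let $\omega=\frac{1+\sqrt5}2$, $s=q^1$ and $x=q^\omega$. Then $\RR\subset\CC[x^{\pm1}][[s]]\subset\CC[[s,x+1]]$, and the last ring is factorial. A cuspidal eigenform has the expansion
\[f=s(1+x)+s^2\big(x^{-1}+a(2,f)+a(2+\omega,f)x+a(2,f)x^2+x^3\big)+\cdots.\]
Put $I(f)=a(2+\omega,f)-2a(2,f)$. Then $f/s$ is a prime element with linear part $(x+1)-(I(f)+2)s$, while Eisenstein series are units. So in any monomial identity, the exponents of the cusp forms with a given value of $I$ add up to zero. The table of coefficients in \cite[\S7]{JZ} gives
\[I(h_6)=I(h_8)=-130,\qquad I(h_{10}),\ I(h_{10}')=230\mp120\sqrt{809}.\]
Once $E_4$ and $h_8$ are eliminated by \eqref{eq-five}, no cusp form can therefore remain.

The constant terms of $E_2,E_6,E_8,E_{10}$ are $\frac1{120}$, $\frac{67}{2520}$, $\frac{19^2}{480}$ and $\frac{191\cdot2161}{6600}$. For $p=67,19,191$, all four series are $p$-integral and nonzero modulo $p$, so the constant in \eqref{eq-mon} is a $p$-adic unit. Comparing constant terms shows that $E_6$, $E_8$ and $E_{10}$ do not occur. Finally, no nonzero power of $E_2$ is constant.
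\end{proof}

\section{A Finiteness Conjecture}

A cuspidal eigenform of large weight $k$ lies outside $\GG$ only if some conjugate of it has $|\lambda(\nu,f)|<e^{-k/r}$ at one of finitely many fixed ideals $(\nu)$. This should be far rarer than Lemma~\ref{rare} can show, and we see no reason for it to produce identities.

\begin{conj}
For every totally real field $F$, including $\Q$, only finitely many eigenforms of full level occur in monomial identities.
\end{conj}

One may also ask whether $Z_f$ is the whole divisor of $f$ for almost all $f$, apart from components forced by symmetry. Theorem~\ref{thm1} shows that any other component stays outside $W_{\delta k^n}$, but our method does not reach the rest of the Hilbert modular variety.

\end{document}
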